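\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\title[Norm one tori without machine computation]
{Rationality of norm one tori in small dimensions without machine computation}
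\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hasegawa, Hoshi and Yamasaki decided the stable and retract rationality of
norm one tori of extensions of degree $2^e$, $10$, $12$, $14$ and $15$, and
disproved retract rationality for several families of primitive Galois groups.
We derive these theorems from one criterion on Sylow subgroups, a form of
Schanuel's lemma and a comparison of two determinants, all proved directly.
No computer calculation, no earlier theorem on norm one tori and no
classification of finite simple groups is used.
\end{abstract}

\maketitle

\section{Introduction}\label{seInt}

Throughout, $K/k$ is a finite separable extension, $n$ is its degree and $L$ is
its Galois closure. We put $G=\Gal(L/k)$, $H=\Gal(L/K)$ and $X=G/H$, so that $G$
is a transitive permutation group on the $n$ points of $X$. The norm one torus
\[
T=R^{(1)}_{K/k}(\bG_m)=\Ker\bigl(R_{K/k}(\bG_m)\to\bG_m\bigr)
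\]
has dimension $n-1$. Its character lattice $J_X$ is dual to the kernel $I_X$ of
the augmentation $\varepsilon:\bZ[X]\to\bZ$.

One calls $T$ \emph{stably $k$-rational} if its product with some affine space
is $k$-rational. One calls it \emph{retract $k$-rational} if the identity of a
dense open subset of $T$ factors through an open subset of an affine space. The
first property implies the second, and both depend only on the permutation
group $G$.

The Galois case was settled by Endo and Miyata \cite{EM75}. Endo \cite{End11}
treated, among others, nilpotent groups and groups with cyclic Sylow subgroups.
Hoshi and Yamasaki \cite{HY21} studied prime degrees and degrees up to $10$.
Our purpose is to give a simpler proof of the following theorems of Hasegawa,
Hoshi and Yamasaki \cite{HHY}. We write $C_m$, $D_m$ and $F_m$ for the cyclic
group of order $m$, the dihedral group of order $2m$ and the Frobenius group of
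prime degree and order $m$. The labels $nTm$ are those of the standard tables
\cite{CHM98}.

\begin{theorem}[{\cite[Theorem 1.1]{HHY}}]\label{th1}
Suppose $n=2^e$ with $e\geq1$. If $G\simeq C_n$, then $T$ is stably
$k$-rational. For every other $G$ it is not retract $k$-rational.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{HHY}}]\label{th2}
Suppose $n\in\{10,12,14,15\}$. Then $T$ is retract $k$-rational exactly for the
groups in the following table, and its stable $k$-rationality is as indicated.
\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|>{\raggedright\arraybackslash}p{4.8cm}|>{\raggedright\arraybackslash}p{5.8cm}}
$n$ & stably rational & retract, not stably rational\\\hline
$10$ & $10T1\simeq C_{10}$, $10T2\simeq D_5$, $10T3\simeq D_{10}$,
$10T11\simeq A_5\times C_2$
& $10T4\simeq F_{20}$, $10T5\simeq F_{20}\times C_2$, $10T12\simeq S_5$,
$10T22\simeq S_5\times C_2$\\\hline
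$12$ & $12T1\simeq C_{12}$, $12T5\simeq C_3\rtimes C_4$,
$12T11\simeq S_3\times C_4$ & none\\\hline
$14$ & $14T1\simeq C_{14}$, $14T2\simeq D_7$, $14T3\simeq D_{14}$
& $14T4\simeq F_{42}$, $14T5\simeq F_{21}\times C_2$,
$14T7\simeq F_{42}\times C_2$, $14T16\simeq\PSL_3(\bF_2)\rtimes C_2$,
$14T19\simeq\PSL_3(\bF_2)\times C_2$, $14T46\simeq S_7$,
$14T47\simeq A_7\times C_2$, $14T49\simeq S_7\times C_2$\\\hline
$15$ & $15T1\simeq C_{15}$, $15T2\simeq D_{15}$, $15T3\simeq D_5\times C_3$,
$15T4\simeq C_5\times S_3$, $15T5\simeq A_5$, $15T7\simeq D_5\times S_3$,
$15T16\simeq A_5\times C_3$, $15T23\simeq A_5\times S_3$
& $15T6\simeq C_{15}\rtimes C_4$, $15T8\simeq F_{20}\times C_3$,
$15T10\simeq S_5$, $15T11\simeq F_{20}\times S_3$,
$15T22\simeq(A_5\times C_3)\rtimes C_2$, $15T24\simeq S_5\times C_3$,
$15T29\simeq S_5\times S_3$
\end{tabular}
\end{center}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{HHY}}]\label{th3}
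Suppose that $q\equiv1\pmod4$ is a prime power, that $X$ is the projective line
over $\bF_q$, and that $\PSL_2(\bF_q)\leq G\leq\mathrm{P\Gamma L}_2(\bF_q)$.
Then $T$ is not retract $k$-rational.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{HHY}}]\label{th4}
If $G$ is primitive and $n$ is twice a prime, then $T$ is not retract
$k$-rational.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem 1.6]{HHY}}]\label{th5}
Suppose $G\simeq M_n$ is a Mathieu group. For $n=12,22,24$ the torus $T$ is not
retract $k$-rational. For $n=11,23$ it is retract but not stably $k$-rational.
\end{theorem}

The statement in \cite{HHY} denies retract rationality for $n=11,23$ as well.
It has to be amended as above, because $T$ is retract rational whenever $n$ is
prime (see \cite{CTS87}, or Theorem \ref{thC} below).

All five theorems rest on one criterion. For a prime $p$, let $m_p$ denote the
largest power of $p$ dividing an integer $m$.

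\begin{theorem}\label{thC}
{\rm (i)} The torus $T$ is retract $k$-rational if and only if, for every prime
$p$, a Sylow $p$-subgroup $P$ of $G$ satisfies the following condition.
\begin{itemize}
\item[$(*)_p$] There is a surjective homomorphism $\chi:P\to\bZ/n_p\bZ$ that
vanishes on every element of $P$ having a fixed point in $X$.
\end{itemize}
{\rm (ii)} If $T$ is retract $k$-rational, then $H$ lies in a normal subgroup
$N$ of $G$ with $G/N\simeq C_{n_2}$. In other words, $K$ contains a cyclic
extension of $k$ of degree $n_2$.
\end{theorem}

Part (ii) gives Theorems \ref{th1}, \ref{th3} and \ref{th4} in a few lines. For
Theorem \ref{th2}, the criterion shows that, with three exceptions, $X$ is a
product of two $G$-sets of coprime sizes. The table then comes from Goursat's
lemma.

We compare this with the known proofs. In \cite{HHY}, Theorem \ref{th1} is
reduced to \cite[Theorem 1.5]{EM75} and \cite[Theorem 2.1]{End11}.
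Theorem \ref{th2} is obtained there by computing flabby classes in GAP, group by
group, and Theorem \ref{th3} by an explicit resolution. Theorem \ref{th4} uses
the classification of finite simple groups and a further computation.

The closest later work is by Hasegawa, Kanai and Oki. They classify the retract
rational multinorm one tori split by a $p$-group
\cite[Theorems 1.2 and 1.3]{HKO1}, and note in \cite{HKO2} that this decides
retract rationality in general. Theorem \ref{thC} (i) can be deduced from their
classification once its dihedral case is excluded, so what we offer for it is
mainly a short proof. Their argument is an induction on subgroups, with separate
flabby resolutions for several $2$-groups. Ours follows a single class in $H^2$.
As for stable rationality, Florence, Hoshi and Yamasaki \cite{FHY} prove that it
passes to tensor products of algebras of coprime degrees. To apply this to
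Theorem \ref{th2} one still needs $A_5$ in degrees $5$ and $15$.
Proposition \ref{prSt} below handles these two cases and the products together,
starting from a regular polygon.

We use the general theory of tori recalled in Section \ref{sePre}, textbook
group theory, and the classical lists of primitive groups of degree $3$, $5$,
$7$ and $15$. The tables of transitive groups serve only to name the groups we
find. Section \ref{se3} proves Theorems \ref{thC} and \ref{th1},
Section \ref{se4} proves Theorem \ref{th2}, and Section \ref{se5} proves the
remaining three theorems.

\section{Preliminaries: flabby resolutions and orbit lengths}\label{sePre}

For the following facts see \cite{CTS77} or \cite[Chapter 2]{Lor05}. A
$G$-lattice is \emph{permutation} if $G$ permutes one of its bases, and
\emph{invertible} if it is a direct summand of a permutation lattice.
Permutation lattices are self-dual. On an invertible lattice, $H^1$ and
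$\widehat H^{-1}$ vanish for all subgroups. Hence $\Ext^1_{\bZ[G]}$ vanishes
between permutation lattices.

Every lattice $M$ has a \emph{flabby resolution} $0\to M\to Q\to F\to0$, in
which $Q$ is permutation and $\widehat H^{-1}(U,F)=0$ for all $U\leq G$. The
class $[M]^{fl}$ of $F$ modulo permutation summands depends only on the class of
$M$ modulo permutation summands.

\begin{theorem}\label{thPre}
Let $0\to J_X\to Q\to F\to0$ be a flabby resolution.\\
{\rm (i) (\cite[Theorem 1.6]{EM73})} $T$ is stably $k$-rational if and only if
$[J_X]^{fl}=0$.\\
{\rm (ii) (\cite[Theorem 3.14]{Sal84})} $T$ is retract $k$-rational if and only
if $F$ is invertible.\\
{\rm (iii) (\cite[Lemma 1.4]{EM75})} $F$ is invertible if and only if it is
invertible over each Sylow subgroup of $G$.
\end{theorem}

It is convenient to work with the dual sequences.

\begin{definition}
A lattice $M$ is \emph{resolvable} if there is an exact sequence
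$0\to C\to Q\to M\to0$ with $C$ and $Q$ permutation. Equivalently, the dual of
$M$ has flabby class zero.
\end{definition}

Thus $T$ is stably $k$-rational if and only if $I_X$ is resolvable.
Resolvability is preserved by direct sums, inflation and induction, and by adding
or removing a permutation summand. We write $I_Y$ for the augmentation kernel of
any finite $G$-set $Y$.

The next lemma is known (see \cite{EM75}, \cite{End11}). The lattice with two
orbits in its proof appears in \cite{HKO1} for even $m$.

\begin{lemma}\label{lePoly}
{\rm (i)} If a $G$-set $Z$ has a $G$-equivariant retraction $\pi$ onto a subset
$Y$, then $I_Z\simeq I_Y\oplus\bZ[Z\setminus Y]$.\\
{\rm (ii)} Let $Y$ have $m$ points. If $G$ induces on $Y$ the regular group
$C_m$, or the group $D_m$ of a regular $m$-gon with $m\geq3$ odd, then $I_Y$ is
resolvable.
\end{lemma}

\begin{proof}
(i) The elements $z-\pi(z)$ with $z\notin Y$ form a basis of a complement to
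$I_Y$.

(ii) For $C_m=\langle\sigma\rangle$ use
$0\to\bZ\to\bZ[Y]\xrightarrow{\sigma-1}I_Y\to0$.

For $D_m$, let $Y'$ be the set of sides of the polygon, and let $y$ be an end of
a side $y'$. The map $\bZ[D_m]\to I_{Y\sqcup Y'}$, $g\mapsto g(y-y')$, is the
boundary map of the barycentric subdivision, which is a circle. So it is onto,
and its kernel is spanned by $r-s$, where $r$ is the sum of the rotations and $s$
is the sum of the reflections. The common image $z$ of $r$ and $s$ is invariant.
Extend the map to $\bZ[D_m]\oplus\bZ$ by $(0,1)\mapsto z$. The new kernel has the
basis $(r,-1)$, $(s,-1)$, which $D_m$ permutes. Hence $I_{Y\sqcup Y'}$ is
resolvable. Now apply (i), sending each side to the opposite vertex.
\end{proof}

For $U\leq G$, let $d(U)$ be the greatest common divisor of the lengths of the
$U$-orbits on $X$, and put $d(g)=d(\langle g\rangle)$. The sequence
$0\to I_X\to\bZ[X]\to\bZ\to0$ gives
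\begin{equation}\label{eqH1}
H^1(U,I_X)=\bZ/d(U)\bZ,
\end{equation}
and its own class is a generator. If $U$ is a $p$-group, then $d(U)$ is the
length of a shortest orbit, and
\begin{equation}\label{eqd}
d(U)\geq|U|/|H|_p.
\end{equation}
Equality holds if and only if $U$ contains a Sylow $p$-subgroup of some point
stabilizer $G_x$. In that case such points $x$ are exactly the points of the
shortest orbits. In particular $d(P)=n_p$ for a Sylow $p$-subgroup $P$ of $G$.

\section{Proof of Theorem \ref{thC} and Theorem \ref{th1}}\label{se3}

Suppose that $T$ is retract $k$-rational, and fix a prime $p$. Dualize a flabby
resolution of $J_X$, tensor with the $p$-adic integers $\bZ_p$, and splice with
the augmentation sequence. This gives an exact sequence
\begin{equation}\label{eqRes}
0\to C\to Q\to\bZ_p[X]\xrightarrow{\varepsilon}\bZ_p\to0,
\end{equation}
where $Q$ is a permutation module and $C$ is a direct summand of one. Put
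$I=\Ker\varepsilon$. For a $p$-subgroup $U$, let $\xi_U\in H^2(U,C)$ be the class
of \eqref{eqRes}. Since $H^1(U,Q)=0$, the map $H^1(U,I)\to H^2(U,C)$ is
injective. So $\xi_U$ has order $d(U)$, by \eqref{eqH1}.

The modules $\bZ_p[U/B]$ are indecomposable, being cyclic over the local ring
$\bZ_p[U]$. By the Krull--Schmidt theorem we may therefore write
$C=\bigoplus_j\bZ_p[U/B_j]$ as a $U$-module. Shapiro's lemma identifies $\xi_U$
with a family of characters
\[
\chi_j\in H^2(B_j,\bZ_p)=\Hom(B_j,\bQ_p/\bZ_p),
\]
and the largest of their orders is $d(U)$. The character $\chi_j$ is the image of
$\xi_{B_j}$ under a $B_j$-map $C\to\bZ_p$. Restricting to a cyclic subgroup, we
see that
\begin{equation}\label{eqOrd}
\text{the order of $\chi_j(g)$ divides $d(g)$ for every $g\in B_j$.}
\end{equation}

We first prove two lemmas. The first adapts the classical argument for Galois
extensions (cf.\ \cite[Theorem 1.5]{EM75}, \cite{CTS77}).

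\begin{lemma}\label{leCyc}
If $T$ is retract $k$-rational, then every $p$-subgroup $U$ of $G$ contains an
element $g$ with $d(g)=d(U)$. For any such $g$ and any point $x$ of a shortest
$U$-orbit, $U=\langle g\rangle U_x$.
\end{lemma}

\begin{proof}
Choose $j$ and $g\in B_j$ such that $\chi_j(g)$ has order $d(U)$. Then
$d(g)=d(U)$ by \eqref{eqOrd}. An element with this property has no cycle shorter
than $d(U)$, so it acts transitively on each shortest orbit.
\end{proof}

\begin{lemma}\label{leTwo}
Suppose that $T$ is retract $k$-rational and $n$ is even. Let $\cU$ be the set of
$2$-subgroups of $G$ that contain a Sylow $2$-subgroup of some $G_x$. Then a
Sylow $2$-subgroup $P$ of $G$ has exactly one subgroup of index $2$ in $\cU$.
\end{lemma}

\begin{proof}
We show by induction on the order that members $U,U'$ of $\cU$ of equal order are
conjugate in $G$. For the smallest order this follows from Sylow's theorem and
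transitivity. Otherwise $U$ and $U'$ have subgroups of index $2$ in $\cU$, and by
induction we may assume that these are the same group $V$. After conjugating $U'$
in $N_G(V)$, both $U$ and $U'$ lie in one Sylow $2$-subgroup $W$ of $N_G(V)$. If
$V$ contains a Sylow $2$-subgroup of $G_x$, then $W_x\leq V$ and $x$ lies in a
shortest $W$-orbit. So $W/V$ is cyclic by Lemma \ref{leCyc}, and $U=U'$.

Let $\Lambda$ be the set of nonzero $\lambda\in\Hom(P,\bF_2)$ with
$\Ker\lambda\in\cU$. It is nonempty because $n$ is even. By Burnside's fusion
lemma, normal subgroups of $P$ that are conjugate in $G$ are conjugate in
$N_G(P)$. Hence $\Lambda$ is a single orbit of $N_G(P)/P$, and $|\Lambda|$ is
odd. Put $\mu=\sum_{\lambda\in\Lambda}\lambda$.

By Lemma \ref{leCyc}, elements $g\in P$ with $d(g)=n_2$ exist, and each of them
has $\lambda(g)=1$ for all $\lambda\in\Lambda$, so that $\mu(g)=1$. Thus
$\Ker\mu$ has index $2$ and contains no such element. Lemma \ref{leCyc} applied
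to $\Ker\mu$ gives $d(\Ker\mu)\leq n_2/2$. So equality holds in \eqref{eqd} for
$\Ker\mu$, which means $\mu\in\Lambda$. Since $N_G(P)$ fixes $\mu$, we get
$\Lambda=\{\mu\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC} {\rm (i)}]
$(\Leftarrow)$ Assume $(*)_p$, and let $O$ be a shortest $P$-orbit. All
stabilizers $P_x$ lie in $\Ker\chi$, with equality for $x\in O$. So $P$ induces a
regular cyclic group on $O$, and there is a $P$-equivariant retraction $X\to O$.
By Lemma \ref{lePoly}, $I_X$ is resolvable over $P$. Now apply
Theorem \ref{thPre} (ii) and (iii).

$(\Rightarrow)$ We may assume that $d:=n_p>1$. Use the notation above with $U=P$.
By \eqref{eqOrd}, it is enough to find $j$ such that $B_j=P$ and $\chi_j$ has
order $d$. Suppose, to the contrary, that
\begin{equation}\label{eqHyp}
(d/p)\chi_j=0\quad\text{whenever }B_j=P.
\end{equation}

Step 1. \emph{Passage to the Frattini quotient.} Let $\Phi$ be the Frattini
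subgroup of $P$, and put $E=P/\Phi$. For $B\leq P$ we have
$\bZ_p[P/B]^\Phi\simeq\bZ_p[P/B\Phi]$, and the quotient $P/B\Phi$ of $E$ is
nontrivial unless $B=P$. In particular
\[
A:=\bZ_p[X]^\Phi=\bigoplus_O\bZ_p[E_O],\qquad E_O=P/P_x\Phi\neq1\quad(x\in O),
\]
where $O$ runs over the $P$-orbits.

Take $g\in P$ with $d(g)=d$. If $O$ is shortest, then $g$ generates $E_O$ by
Lemma \ref{leCyc}. So $|E_O|=p$, and the $\Phi$-orbits in $O$ have length $d/p$.
No $\Phi$-orbit on $X$ is shorter, because $g^p\in\Phi$. Hence
$\varepsilon'=(p/d)\varepsilon$ maps $A$ onto $\bZ_p$. As $H^1(\Phi,C)=0$, we
obtain an exact sequence of $E$-modules
\begin{equation}\label{eqPhi}
0\to C^\Phi\to Q^\Phi\to A\xrightarrow{\varepsilon'}\bZ_p\to0.
\end{equation}
Its inclusion in \eqref{eqRes} is multiplication by $d/p$ on the last term. So
its class $\xi'\in H^2(E,C^\Phi)$ inflates to $(d/p)\xi_P$. Inflation is
injective on characters. By \eqref{eqHyp}, therefore, $\xi'$ has component zero
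in each summand with $B_j=P$.

Step 2. \emph{Making the other summands free.} We use a shifted cyclic subgroup
in the sense of Dade \cite{Dad78} and Carlson \cite{Car83}. Let $e_1,\dots,e_r$
be a basis of $E$, let $\alpha_1,\dots,\alpha_r$ be a basis of $\bF=\bF_{p^r}$
over $\bF_p$, and put
\[
u=\sum_i\alpha_i(e_i-1)\in\bF[E],\qquad R=\bF[u].
\]
Let $E'$ be a quotient of $E$ of order $p^s>1$, and let $\fm$ be the augmentation
ideal of $\bF[E']$. A nonzero homomorphism $\lambda:E'\to\bF_p$, extended
linearly, kills $\fm^2$ and sends $u$ to $\sum\alpha_i\lambda(e_i)\neq0$. So the
image $u_1$ of $u$ lies in $\fm\setminus\fm^2$. Extend it to elements
$u_1,\dots,u_s$ lifting a basis of $\fm/\fm^2$. They generate $\bF[E']$ and
satisfy $u_i^p=0$, and by dimension there are no further relations. Hence
$R\simeq\bF[t]/(t^p)$, and $\bF[E']$ is a free $R$-module.

The ring $R$ is self-injective, so $\Ext^i_R(\bF,-)$ vanishes on free modules for
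$i>0$. The periodic resolution of $\bF$ gives
\[
\Ext^1_R(\bF,M)=\Ker(u^{p-1}:M\to M)/uM.
\]

Step 3. \emph{An invariant vector.} Tensor \eqref{eqPhi} with $\bF$, and write
$\bar C,\bar Q,\bar I,\bar A$ for the modules obtained from
$C^\Phi,Q^\Phi,I^\Phi,A$. We get exact sequences of $R$-modules
\[
0\to\bar C\to\bar Q\to\bar I\to0,\qquad 0\to\bar I\to\bar A\to\bF\to0.
\]
The class $\eta\in\Ext^1_R(\bF,\bar I)$ of the second one is nonzero, since
$\bar A$ is free and $\bF$ is not projective. The image of $\eta$ in
$\Ext^2_R(\bF,\bar C)$ is the image of $\xi'$. It vanishes in the summands with
$B_j=P$ by Step 1, and in the other summands by Step 2. So $\eta$ comes from
$\Ext^1_R(\bF,\bar Q)$. By Step 2 again, this space is spanned by the $P$-fixed
basis vectors of $Q$, and these map to $I^P$. Hence there is $v\in I^P$ whose
image $\bar v\in\bar I$ does not lie in $u\bar I$.

Step 4. \emph{The contradiction.} In the free module $\bar A$, every element
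killed by $u$ is a multiple of $u^{p-1}$. If $p$ is odd, this gives
$\bar v\in u^2\bar A\subset u\bar I$, a contradiction.

Let $p=2$. Write $v=\sum_Oa_Os_O$, where $s_O$ is the sum of the points of $O$,
and choose $w_O\in\bF[E_O]$ with $\bar s_O=uw_O$. On $\bF[E_O]$, the map
$\varepsilon'$ is the augmentation multiplied by the integer $2|O|/(d|E_O|)$.

Suppose $|O|>d$. If $|E_O|=2$, this integer is even. If $|E_O|\geq4$, then
$\bar s_O$ is the sum of the elements of $E_O$ and lies in $\fm^2$, while the
image of $u$ does not; so $w_O\in\fm$. In both cases $\varepsilon'(w_O)=0$.

For the orbits with $|O|=d$, Lemma \ref{leTwo} shows that the $E_O$ are all the
same quotient of $E$. So we may take the same element $w_O$ for all of them. The
sum of their coefficients $a_O$ is even, because $\sum_Oa_O|O|=0$. Consequently
$w=\sum_Oa_Ow_O$ satisfies $\varepsilon'(w)=0$, and $\bar v=uw\in u\bar I$. This
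is again a contradiction.
\end{proof}

When $(*)_p$ holds, the retraction of $X$ onto an orbit $P/\Ker\chi$ shows that
\begin{equation}\label{eqChi}
d(U)=|\chi(U)|\quad\text{for all }U\leq P.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thC} {\rm (ii)}]
We may assume that $n$ is even. Take $\chi$ as in $(*)_2$, and let
$\psi:G\to\bZ/n_2\bZ$ be its composite with the transfer. Thus
\[
\psi(g)=\sum_i\chi(t_i^{-1}g^{m_i}t_i),
\]
where the cosets $t_iP$ represent the cycles of $g$ on $G/P$, and the $m_i$ are
the lengths of these cycles. If $g\in H$, each argument of $\chi$ has a fixed
point in $X$, so $\psi(g)=0$.

Now take $g\in P$ with $\chi(g)=1$. By \eqref{eqChi}, the $i$-th term has order
$d(g^{m_i})$, which is the order of $\chi(g^{m_i})=m_i$. So this term has the
parity of $m_i$. Since $\sum m_i=[G:P]$ is odd, $\psi(g)$ is odd and $\psi$ is
onto. Take $N=\Ker\psi$.
\end{proof}

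\begin{proof}[Proof of Theorem \ref{th1}]
If $T$ is retract $k$-rational, Theorem \ref{thC} (ii) says that $K/k$ itself is
cyclic. If $G\simeq C_n$, then $I_X$ is resolvable by Lemma \ref{lePoly} (ii).
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{se4}

We need a necessary condition for stable rationality, a sufficient one, and a
lemma on permutation groups. For groups with cyclic Sylow subgroups, the
necessary condition is known from \cite{EM75}, \cite{End11} and \cite{HKO2}.

\begin{lemma}\label{leDet}
Suppose that $T$ is stably $k$-rational. Let $\sigma\in G$ have prime order $p$
and no fixed point, and let $\tau\in G$ satisfy $\tau\sigma\tau^{-1}=\sigma^a$.
Then $a\equiv\pm1\pmod p$.
\end{lemma}

\begin{proof}
Take $0\to C\to Q\to I_X\to0$ with $C$ and $Q$ permutation, and put
$U=\langle\sigma\rangle$. Since $\bZ[X]$ is $U$-free, we have
$\widehat H^{-1}(U,I_X)\simeq\widehat H^{-2}(U,\bZ)\simeq U$ and
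$\widehat H^0(U,I_X)\simeq\widehat H^{-1}(U,\bZ)=0$. This gives a
$\tau$-equivariant exact sequence of $\bF_p$-vector spaces
\[
0\to U\to\widehat H^0(U,C)\to\widehat H^0(U,Q)\to0.
\]
The $U$-fixed basis vectors of $C$ and of $Q$ give bases of the last two spaces,
and $\tau$ permutes these bases. So $\tau$ has determinant $\pm1$ on both spaces,
hence also on $U$.
\end{proof}

The next lemma is Schanuel's lemma, with permutation lattices in the role of
projective modules, as in the theory of cohomological Mackey functors.

\begin{lemma}\label{leSch}
Let $0\to M\to Q_0\to Q_1\to0$ and $0\to M'\to Q_0'\to Q_1'\to0$ be exact
sequences of $G$-lattices with all $Q_i$ and $Q_i'$ permutation. Suppose that a
$G$-map $f:M\to M'$ induces an isomorphism on $H^1(U,-)$ for every $U\leq G$ of
prime power order. Then
\[
M\oplus Q_1\oplus Q_0'\simeq M'\oplus Q_0\oplus Q_1'.
\]
\end{lemma}

\begin{proof}
Since $\Ext^1_{\bZ[G]}(Q_1,Q_0')=0$, the map $f$ extends to a map between the two
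sequences. Its mapping cone is an exact sequence
\[
0\to M\to Q_0\oplus M'\to Q_1\oplus Q_0'\to Q_1'\to0.
\]
After taking $U$-invariants, the two given sequences have homology only at the
right end, namely $H^1(U,M)$ and $H^1(U,M')$. So the cone stays exact on
$U$-invariants when $U$ has prime power order. It then does so for every $U$.
Indeed, after localization at $p$, the transfer makes the complex of
$U$-invariants a direct summand of the complex of invariants of a Sylow
$p$-subgroup of $U$.

Now $\Hom_G(\bZ[G/U],-)$ is the functor of $U$-invariants. Hence a map onto an
invertible lattice splits if it is onto on the invariants of every subgroup. Let
$Z$ be the kernel of $Q_1\oplus Q_0'\to Q_1'$. We get first
$Q_1\oplus Q_0'\simeq Z\oplus Q_1'$, so that $Z$ is invertible, and then
$Q_0\oplus M'\simeq M\oplus Z$. The two isomorphisms give the claim.
\end{proof}

\begin{proposition}\label{prSt}
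Suppose that for each prime $p\mid n$ there are a subgroup $N_p$ containing a
Sylow $p$-subgroup $P$ of $G$, and a map of $N_p$-sets $X\to Y_p$, such that:\\
{\rm (a)} $Y_p$ has $n_p$ points, and $N_p$ acts on it as in
Lemma \ref{lePoly} {\rm (ii)};\\
{\rm (b)} $P$ acts freely on the set of cosets in $G/N_p$ other than $N_p$.\\
Then $T$ is stably $k$-rational.
\end{proposition}

\begin{proof}
The lattice $M'=\bigoplus_{p\mid n}\Ind_{N_p}^GI_{Y_p}$ is resolvable by (a). It
is also the kernel of a surjection between permutation lattices. By Frobenius
reciprocity, the $N_p$-maps $I_X\to I_{Y_p}$ give a $G$-map $f:I_X\to M'$. By
Lemma \ref{leSch}, it suffices to show that $H^1(U,f)$ is bijective for every
prime $p$ and every $p$-subgroup $U$.

For a prime $\ell\mid n$, multiplication by $n_\ell$ on $I_{Y_\ell}$ factors
through $\bZ[Y_\ell]$. So $H^1(U,-)$ vanishes on the summands of $M'$ with
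$\ell\neq p$. If $p\nmid n$, it also vanishes on $I_X$ by \eqref{eqH1}, and we
are done.

If $p\mid n$, we may assume $U\leq P$. By (b), the $U$-lattice
$\Ind_{N_p}^GI_{Y_p}$ is the sum of $I_{Y_p}$ and a free module. So $H^1(U,f)$ is
the natural map $H^1(U,I_X)\to H^1(U,I_{Y_p})$. The group $P$ is transitive on
$Y_p$, so a $P$-orbit of length $n_p$ in $X$ maps bijectively to $Y_p$. Hence the
shortest $U$-orbits on $X$ and on $Y_p$ have the same length. By \eqref{eqH1} and
its analogue for $Y_p$, our map is the identity of $\bZ/d(U)\bZ$.
\end{proof}

We recall the transitive groups of degree $p=3,5,7$
(see \cite[Appendix B]{DM96}):
\begin{equation}\label{eqList}
\begin{gathered}
C_3,\ S_3=D_3;\qquad C_5,\ D_5,\ F_{20},\ A_5,\ S_5;\\
C_7,\ D_7,\ F_{21},\ F_{42},\ \PSL_3(\bF_2),\ A_7,\ S_7.
\end{gathered}
\end{equation}
Each has a single conjugacy class of subgroups of index $p$, except
$\PSL_3(\bF_2)$. That group has two, the stabilizers of points and of lines of
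the Fano plane.

\begin{lemma}\label{leProd}
Let $n=pm$ with $p\in\{3,5,7\}$ and $p\nmid m$, and assume $(*)_p$. Let $N$ be a
normal subgroup of $G$ whose orbits have length $p$, and let $Z$ be the set of
these orbits. Then either $X\simeq Y\times Z$ for a $G$-set $Y$ with $p$ points,
or $p=7$ and $N\simeq\PSL_3(\bF_2)$ has orbits of both types.
\end{lemma}

\begin{proof}
The Sylow subgroup $P\cap N$ of $N$ is transitive on each $N$-orbit, so
$\chi(P\cap N)\neq0$ by \eqref{eqChi}. Its point stabilizers have index $p$ and
lie in $\Ker\chi$. They therefore all coincide, and hence are trivial. Thus
$|N|_p=p$, and the kernel of $N$ on one orbit has order prime to $p$. Being normal
in $N$, this kernel acts on any other orbit transitively or trivially, hence
trivially. So $N$ is faithful on each orbit and occurs in \eqref{eqList}.

Outside the stated exception, the groups $N_x$ are all conjugate in $N$. It
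suffices to find a $G$-map from $X$ onto a set $Y$ with $p$ points. For then
$Y\times Z$ is transitive, as $p\nmid m$, and $X\to Y\times Z$ is bijective. If
$N\not\simeq C_p$, then $N_x$ has exactly $p$ conjugates in $N$, and
$x\mapsto N_x$ is such a map.

For $N\simeq C_p$ we borrow Wielandt's device from the proof of the
Schur--Zassenhaus theorem (see \cite[Section 3.3]{KS04}). A \emph{transversal} is
a subset of $X$ meeting each $N$-orbit once. For transversals $t,t'$ put
$t/t'=\prod_{z\in Z}\nu_z$, where $\nu_z\in N$ carries $t'\cap z$ to $t\cap z$.
For $g\in G$ and $\nu\in N$ we have
\[
(t/t')(t'/t'')=t/t'',\qquad gt/gt'=g(t/t')g^{-1},\qquad \nu t/t=\nu^m.
\]
So $t/t'=1$ is a $G$-invariant equivalence relation, and $N$ acts regularly on
the set $Y$ of classes. Hence $G$ acts on $Y\simeq\bF_p$ by affine maps.

Choose $x$ in a shortest $P$-orbit $O$. Then $P_x=\Ker\chi$ is a Sylow subgroup
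of $G_x$, and $N$ acts regularly on $O$. The fibre over $x$ of a $P$-equivariant
retraction $X\to O$ is therefore a $P_x$-stable transversal. So the $p$-group
$P_x$ has a fixed point in $Y$, and must act trivially on $Y$. The affine group
induced by $G_x$ thus has order prime to $p$, and it fixes a point $y$. The
required map is $gx\mapsto gy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Step 1. \emph{The possible groups.} Suppose that $T$ is retract $k$-rational.

(1) The case $n=10,12,14$. The subgroup $N$ of Theorem \ref{thC} (ii) has orbits
of length $5$, $3$, $7$ respectively, and $G$ induces $C_{n_2}$ on the set $Z$ of
orbits. By Lemma \ref{leProd}, $X\simeq Y\times Z$ unless $n=14$ and
$N\simeq\PSL_3(\bF_2)$ acts on the points and the lines of the Fano plane. In that
case every element outside $N$ induces an outer automorphism of $N$. So
$G=\Aut(N)=14T16$.

(2) The case $n=15$. The primitive groups of degree $15$ are $A_{15}$, $S_{15}$,
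and the subgroups $A_6$, $S_6$, $A_7$, $\GL_4(\bF_2)$ of $\GL_4(\bF_2)$ acting on
nonzero vectors \cite[Appendix B]{DM96}. Each contains a Sylow $3$-subgroup of
$\GL_4(\bF_2)$, that is, $U=\bF_4^\times\times\bF_4^\times$ acting on
$\bF_4^2\setminus\{0\}$. Both factors have fixed points but $U$ has none,
contrary to \eqref{eqChi}.

So $G$ preserves a partition into blocks of size $3$ or $5$. Let $N$ be the
kernel of the action on the blocks. If $N\neq1$, its orbits are the blocks, and
Lemma \ref{leProd} gives $X\simeq Y\times Z$. We name the factors so that $|Y|=5$
and $|Z|=3$. If $N=1$, then $G$ is a subgroup of $S_5$ of order divisible by
$15$. So $G$ is $A_5$ or $S_5$, and $H$ is a Sylow $2$-subgroup. These are $15T5$
and $15T10$.

Apart from $14T16$, $15T5$ and $15T10$, the group $G$ is thus a subdirect product
of the groups $G_Y$ and $G_Z$ that it induces on $Y$ and $Z$. By \eqref{eqList},
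a nontrivial common quotient of $G_Y$ and $G_Z$ has order $2$, and each of them
has at most one subgroup of index $2$. By Goursat's lemma, $G$ is either
$G_Y\times G_Z$ or the unique fibre product over $C_2$. The table lists all
possibilities, with the fibre product in parentheses.
\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|llll}
$G_Y$ & $G_Z=C_2$ & $G_Z=C_3$ & $G_Z=S_3$ & $G_Z=C_4$\\\hline
$C_3$ & & & & $12T1$\\
$D_3$ & & & & $12T11$ $(12T5)$\\
$C_5$ & $10T1$ & $15T1$ & $15T4$\\
$D_5$ & $10T3$ $(10T2)$ & $15T3$ & $15T7$ $(15T2)$\\
$A_5$ & $10T11$ & $15T16$ & $15T23$\\
$C_7$ & $14T1$\\
$D_7$ & $14T3$ $(14T2)$\\\hline
$F_{20}$ & $10T5$ $(10T4)$ & $15T8$ & $15T11$ $(15T6)$\\
$S_5$ & $10T22$ $(10T12)$ & $15T24$ & $15T29$ $(15T22)$\\
$F_{21}$ & $14T5$\\
$F_{42}$ & $14T7$ $(14T4)$\\
$\PSL_3(\bF_2)$ & $14T19$\\
$A_7$ & $14T47$\\
$S_7$ & $14T49$ $(14T46)$
\end{tabular}
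\end{center}
With the three exceptions, these are exactly the groups in Theorem \ref{th2}.

Step 2. \emph{Retract rationality.} We verify $(*)_p$ for each of these groups
and each $p\mid n$. If $X=Y\times Z$, one factor has $n_p$ points, and $P$
induces a regular cyclic group on it. This action defines $\chi$. For $14T16$ and
$p=2$, use the action on the two $N$-orbits. In the remaining cases
$|P|=p=d(P)$, so $P$ acts freely and any isomorphism $P\to\bZ/p\bZ$ will do.

Step 3. \emph{The stably rational cases.} We apply Proposition \ref{prSt}. For a
group in the upper half of the table, let $X\to Y_p$ be the projection to the
factor with $n_p$ points. Take $N_p=G$, except that $N_5=D_5\times G_Z$ when
$G_Y=A_5$. For $G=15T5\simeq A_5$ and $p=3,5$, take $N_p=D_p$ and $Y_p=D_p/C_2$.
Here an $N_p$-map $X\to Y_p$ exists because the point stabilizers of $X$ are
$2$-groups.

Condition (a) holds in each case. Whenever $N_p\neq G$, the group $P$ has order
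$p$ and $N_p$ is its normalizer. Then $P$ fixes only one coset of $N_p$, which
gives (b).

Step 4. \emph{The other cases.} These are the lower half of the table, $14T16$
and $15T10$. Let $p$ be the largest prime dividing $n$. Then $P$ has order $p$
and no fixed point. The groups $G_Y$ in question, as well as $14T16$ and $15T10$,
contain $F_{20}$ if $p=5$ and $F_{21}$ if $p=7$. In the product case, $N_G(P)$
maps onto a Sylow normalizer of $G_Y$ by the Frattini argument. So in every case
$N_G(P)$ induces an automorphism of $P$ of order $4$ or $3$. By
Lemma \ref{leDet}, $T$ is not stably $k$-rational.
\end{proof}

\begin{example}
The argument used for $A_5$ applies to $G=\PSL_2(\bF_{2^e})$, $e\geq2$, acting on
the $n=2^e+1$ points of the projective line. This group has a regular subgroup
$C_n$ with normalizer $D_n$, and distinct conjugates of $C_n$ meet trivially. For
each $p\mid n$, take $N_p=D_n$ and let $Y_p$ be the set of orbits of
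$C_{n/n_p}$. Proposition \ref{prSt} shows that $T$ is stably $k$-rational. The
cases $e\leq3$ are in \cite{HY23}. The cases where $n\geq17$ is a Fermat prime
are listed as unsettled in \cite[Section 1]{HHY}.
\end{example}

\section{Proof of Theorem \ref{th3}, Theorem \ref{th4} and Theorem \ref{th5}}
\label{se5}

\begin{proof}[Proof of Theorems \ref{th3} and \ref{th4}]
In both theorems $G$ is primitive of even degree $n>2$. For Theorem \ref{th3}
this holds because $\PSL_2(\bF_q)$ is doubly transitive on the projective line.
If $T$ were retract $k$-rational, Theorem \ref{thC} (ii) would place $H$ inside a
subgroup of index $2$. But $H$ is a maximal subgroup of index $n>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th5}]
The simple groups $M_{12}$, $M_{22}$ and $M_{24}$ have no subgroup of index $2$,
so Theorem \ref{thC} (ii) excludes retract rationality. For $n=11,23$, a Sylow
$n$-subgroup is regular of prime order, so $T$ is retract $k$-rational by
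Theorem \ref{thC} (i). Its normalizer is $F_{55}$, respectively $F_{253}$, and
Lemma \ref{leDet} excludes stable rationality.
\end{proof}

\begin{thebibliography}{CHM98}

\bibitem[Car83]{Car83} J. F. Carlson, \emph{The varieties and the cohomology ring
of a module}, J. Algebra \textbf{85} (1983), 104--143.

\bibitem[CTS77]{CTS77} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La
$R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10}
(1977), 175--229.

\bibitem[CTS87]{CTS87} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc,
\emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra
\textbf{106} (1987), 148--205.

\bibitem[CHM98]{CHM98} J. H. Conway, A. Hulpke and J. McKay, \emph{On transitive
permutation groups}, LMS J. Comput. Math. \textbf{1} (1998), 1--8.

\bibitem[Dad78]{Dad78} E. C. Dade, \emph{Endo-permutation modules over
$p$-groups, II}, Ann. of Math. (2) \textbf{108} (1978), 317--346.

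\bibitem[DM96]{DM96} J. D. Dixon and B. Mortimer, \emph{Permutation groups},
Grad. Texts in Math. 163, Springer, 1996.

\bibitem[End11]{End11} S. Endo, \emph{The rationality problem for norm one tori},
Nagoya Math. J. \textbf{202} (2011), 83--106.

\bibitem[EM73]{EM73} S. Endo and T. Miyata, \emph{Invariants of finite abelian
groups}, J. Math. Soc. Japan \textbf{25} (1973), 7--26.

\bibitem[EM75]{EM75} S. Endo and T. Miyata, \emph{On a classification of the
function fields of algebraic tori}, Nagoya Math. J. \textbf{56} (1975), 85--104.

\bibitem[FHY]{FHY} M. Florence, A. Hoshi and A. Yamasaki, \emph{Rationality
problem for norm one tori of tensor products of \'etale algebras and Hasse norm
principle}, arXiv:2605.17427.

\bibitem[HHY]{HHY} S. Hasegawa, A. Hoshi and A. Yamasaki, \emph{Rationality
problem for norm one tori in small dimensions}, arXiv:1811.02145.

\bibitem[HKO1]{HKO1} S. Hasegawa, K. Kanai and Y. Oki, \emph{The rationality
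problem for multinorm one tori}, arXiv:2504.04078.

\bibitem[HKO2]{HKO2} S. Hasegawa, K. Kanai and Y. Oki, \emph{The rationality
problem for multinorm one tori, II}, arXiv:2604.02848.

\bibitem[HY21]{HY21} A. Hoshi and A. Yamasaki, \emph{Rationality problem for norm
one tori}, Israel J. Math. \textbf{241} (2021), 849--867.

\bibitem[HY23]{HY23} A. Hoshi and A. Yamasaki, \emph{Rationality problem for norm
one tori for small non-Galois extensions: Symmetric, alternating and linear group
cases including stably rational $\PSL_2(\bF_{2^d})$ cases with $d=1,2,3$},
arXiv:2309.16187.

\bibitem[KS04]{KS04} H. Kurzweil and B. Stellmacher, \emph{The theory of finite
groups: an introduction}, Universitext, Springer, 2004.

\bibitem[Lor05]{Lor05} M. Lorenz, \emph{Multiplicative invariant theory},
Encyclopaedia Math. Sci. 135, Springer, 2005.

\bibitem[Sal84]{Sal84} D. J. Saltman, \emph{Retract rational fields and cyclic
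Galois extensions}, Israel J. Math. \textbf{47} (1984), 165--215.

\end{thebibliography}

\end{document}
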